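# The sharp mixing rate for optimal kernel selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much dependence the optimal selection of a kernel density estimator can tolerate. If the $\beta$-mixing coefficients are $o(1/(\ell\log\ell))$, a penalty without tuning parameter selects the kernel and the bandwidth with leading constant $1$, for every square integrable density. At the rate $1/(\ell\log\ell)$, no estimator attains any finite constant, provided some kernel has order larger than half the dimension. We also identify the minimal penalty.

## 1. Introduction

For independent observations, the choice of a kernel estimator in least-squares loss is well understood. Stone [Sto84] proved that cross-validation is asymptotically as good as the best bandwidth, for every bounded density. Lerasle, Magalhães and Reynaud-Bouret [LMR16] obtained leading constant $1$ for general collections of kernels. They also located the minimal penalty, in the sense of Birgé and Massart [BM07]. In their setting the optimal penalty of a Parzen estimator is explicit. For a time series it depends on the unknown law of the process, and calibrating it becomes a real problem. The development of minimal-penalty algorithms for time series is listed as open in [Arl19].

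Several results are available under dependence. Hart and Vieu [HV90] proved the optimality of cross-validation with a block of neighbours left out, under conditions on the smoothness, the joint densities and the mixing rate. Long memory was studied in specific models in [HLT95, CH02]. Viennet [Vie97] showed that summable $\beta$-mixing coefficients preserve the usual rates. The closest work is that of Lerasle [Ler11]. It establishes leading constant $1$ and the slope heuristics for projection estimators, under polynomial or geometric mixing, with penalties built on blocks of a prescribed length. For regression, see [CDM26]. To our knowledge, it was not known where optimal selection stops being possible.

We locate this boundary. When
$$\beta_\ell=o\Big(\frac1{\ell\log\ell}\Big),$$
a penalty that compares the two halves of the sample is asymptotically optimal (Theorem 3.1). The coefficients need not be summable, and the density need not be smooth or bounded. Joint densities need not exist, so the repeated values of a Metropolis sampler are allowed. Conversely, under $\beta_\ell\le c_0/(\ell\log\ell)$, with $c_0$ arbitrarily small, every estimator misses the oracle by an arbitrarily large factor for some process (Theorem 5.1). This converse holds for all our kernels in dimension $d\le3$, and in any dimension if some kernel has order larger than $d/2$.

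Below the boundary, we also find the minimal penalty and prove the phase transition (Theorem 4.2). For summable coefficients, both penalties of [LMR16] are multiplied by the mean multiplicity of an observation. The slope algorithm of [AM09], with the ratio found in [LMR16], then remains valid.

Section 2 presents the framework and the probabilistic tools. Sections 3 and 4 deal with optimal and minimal penalties, and Section 5 with the lower bound. The main proofs are in Section 6. The examples and the residual terms are treated in the appendix.

## 2. Kernel selection for a stationary sample

### 2.1. Setting

Let $(X_t)_{t\in\mathbb Z}$ be a strictly stationary process in $\mathbb R^d$. Its marginal law $P$ has a density $s\in L^2$, and we observe $X_1,\dots,X_n$. We write $\|\cdot\|$ for the $L^2$-norm and $\mathcal F$ for the Fourier transform.

For $\ell\ge1$, $\beta_\ell$ is the total variation distance (supremum over events) between the law of $((X_t)_{t\le0},(X_t)_{t\ge\ell})$ and the product of its two marginals. We put $\beta_0=1$ and $A_n=\sum_{\ell=0}^n\beta_\ell$.

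Let $\mathfrak K$ be a fixed finite set of even functions $K$ with $\int K=1$. Write $K_h=h^{-d}K(\cdot/h)$. The collection of kernels is
$$\mathcal K_n=\{k=(K,h):\ K\in\mathfrak K,\ 1/n\le h\le1\}.$$
We identify $k$ with $K_h$ and with the function $k(x,y)=K_h(x-y)$. Put
$$\hat s_k=\frac1n\sum_{i=1}^nk(X_i,\cdot),\qquad s_k=k*s,\qquad b_k=s_k-s,$$
$$V_k=\mathbb E\|\hat s_k-s_k\|^2,\qquad \mathcal R_k=\mathbb E\|\hat s_k-s\|^2=\|b_k\|^2+V_k .$$

**Example 1: Metropolis–Hastings output.** Here $(X_t)$ is a stationary Metropolis–Hastings chain with target $s$ and absolutely continuous proposals. We denote by $a(x)$ the probability of accepting a move from $x$.

**Example 2: Series without ties.** Here $\mathbb P(X_0=X_\ell)=0$ for all $\ell\ge1$. This is the case whenever the pairs $(X_0,X_\ell)$ have densities.

**Example 3: Hidden regimes.** Let $(p_L)_{L\ge1}$ be nonnegative and summable. Independently for each $t\in\mathbb Z$ and $L\ge1$, a Poisson number of *regimes*, with mean $p_L/L$, occupy the interval $[t,t+L)$. Each regime independently carries a random probability measure on $\mathbb R^d$, whose law depends on $L$ only. It also carries an independent uniform label.

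The *active* regime at time $t$ is the longest one covering $t$, ties being broken by the labels. Given the regimes, the $X_t$ are independent. The law of $X_t$ is the measure of the active regime, or a fixed density $g_0$ if no regime covers $t$. Appendix A shows that
$$\beta_\ell\le2\sum_{L>\ell}p_L. \tag{1}$$

### 2.2. Oracle inequalities and penalized criterion

Let $P_n$ be the empirical measure, $\xi=P_n-P$ and $\gamma(t)=\|t\|^2-2t$. Given a penalty, we select a measurable minimizer $\hat k$ of
$$\mathcal C_{\rm pen}(k)=P_n\gamma(\hat s_k)+\operatorname{pen}(k),\qquad k\in\mathcal K_n .$$
We call $\hat k$ *asymptotically optimal* if
$$\frac{\|\hat s_{\hat k}-s\|^2}{\inf_{k\in\mathcal K_n}\|\hat s_k-s\|^2}\longrightarrow1\quad\text{in probability}.$$
As in Stone's theorem, the process is fixed and $n\to\infty$.

Write $\mu\otimes\mu'(k)=\iint k\,d\mu\,d\mu'$. Expanding the square gives
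$$P_n\gamma(\hat s_k)=\|\hat s_k-s\|^2-\|s\|^2-2\xi(s_k)-2\,\xi\otimes\xi(k). \tag{2}$$
The natural penalty is therefore $2W_k$, where
$$W_k=\mathbb E\big[\xi\otimes\xi(k)\big].$$
For independent data, $W_k=(K(0)h^{-d}-Ps_k)/n$. In general, $W_k$ involves the covariances at all lags.

To estimate it, let $I=\{1,\dots,\lfloor n/2\rfloor\}$ and $J=\{\lfloor n/2\rfloor+1,\dots,n\}$, with empirical measures $P_I$ and $P_J$. Define
$$\operatorname{pen}_{\rm 2F}(k)=2\big[P_n\otimes P_n(k)-P_I\otimes P_J(k)\big]. \tag{3}$$
For even $n$, this equals $\frac12(P_I-P_J)\otimes(P_I-P_J)(k)$. It is the two-fold penalty of [Bur89, Arl08, AL16], with folds that are intervals of time.

### 2.3. Concentration tools

For $A\subset\{1,\dots,n\}$, let $\xi_A=n^{-1}\sum_{i\in A}(\delta_{X_i}-P)$. Besides Bernstein's inequality, we use three known results.

**A variance bound** [Vie97].

**Proposition 2.1.** *There are measures $Q_\ell\le2P$, of mass at most $2\beta_\ell$, such that $Q=P+2\sum_{\ell=1}^nQ_\ell$ satisfies*
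$$\mathbb E\,\xi_A(v)^2\le |A|\,n^{-2}\,Q(v^2)$$
*for every $A$ and every bounded $v$.*

Indeed, let $P_\ell$ be the law of $(X_0,X_\ell)$, and let $Q_\ell$ be the average of the two marginals of $|P_\ell-P\otimes P|$. Then $|\operatorname{Cov}(v(X_0),v(X_\ell))|\le Q_\ell(v^2)$, and it remains to sum over the lags.

**Coupling** [Ber79, Yu94].

**Proposition 2.2.** *Let $B_1,\dots,B_N$ be intervals of integers at mutual distance at least $q$. The law of $((X_t)_{t\in B_b})_{b\le N}$ is within $N\beta_q$, in total variation, of the product of its $N$ marginals.*

**Degenerate U-statistics** [GLZ00, HRB03].

**Proposition 2.3.** *Let $Y_1,\dots,Y_N$ be independent, with values in Euclidean spaces, and let $U=\sum_{i<j}g_{ij}(Y_i,Y_j)$. Assume that each $g_{ij}$ is centered in each argument. Suppose that*

- *$|g_{ij}|\le\mathsf A$ for all $i<j$,*
- *$\sum_{i<j}\mathbb E g_{ij}(Y_i,Y_j)^2\le\mathsf C^2$,*
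- *$\sum_{j>i}\mathbb Eg_{ij}(y,Y_j)^2\le\mathsf B^2$ and $\sum_{j<i}\mathbb Eg_{ji}(Y_j,y)^2\le\mathsf B^2$ for all $i$ and $y$.*

*Then, for an absolute constant $c$ and all $u\ge1$,*
$$\mathbb P\big(|U|>c(\mathsf Cu+\mathsf Bu^{3/2}+\mathsf Au^2)\big)\le6e^{-u}.$$

We have bounded the operator norm that appears in these references by $\mathsf C$.

## 3. Optimal penalties under dependence

### 3.1. Main assumptions

Each $K\in\mathfrak K$ is Lipschitz. For some $C>0$ and some $r\ge2$, called the *order* of $K$, it satisfies
$$|K(z)|+|\nabla K(z)|\le C(1+|z|)^{-d-3}\quad\text{for a.e. }z, \tag{4}$$
$$|1-\mathcal FK(\omega)|\ge C^{-1}(|\omega|\wedge1)^r,\qquad |\omega\cdot\nabla\mathcal FK(\omega)|\le C|\omega|^r\quad\text{for all }\omega. \tag{5}$$
For a nonnegative $K$, (4) implies (5) with $r=2$. This covers the Gaussian and Epanechnikov kernels and the two-bump kernels of [LMR16]. The choice $\mathcal FK=1-(1-e^{-|\omega|^2})^p$, $p\in\mathbb N$, has order $2p$.

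These conditions on $\mathfrak K$ hold throughout the paper. Besides $s\in L^2$, our only assumption on the process is
$$\ell\log\ell\cdot\beta_\ell\longrightarrow0. \tag{6}$$

### 3.2. The optimal penalty theorem

For random variables indexed by $k$, we write $Y_k=o_P(\mathcal R_k)$ if $\sup_{k\in\mathcal K_n}|Y_k|/\mathcal R_k\to0$ in probability. The same uniformity is understood for other normalizations and for deterministic $o(\cdot)$.

**Theorem 3.1.** *Assume (6). There are random variables $Z_n$, not depending on $k$, such that*
$$P_n\gamma(\hat s_k)+2W_k=\|\hat s_k-s\|^2+Z_n+o_P(\mathcal R_k). \tag{7}$$
*Moreover,*
$$\operatorname{pen}_{\rm 2F}(k)=2W_k+o_P(\mathcal R_k). \tag{8}$$
*Any penalty equal to $2W_k+o_P(\mathcal R_k)$, and in particular $\operatorname{pen}_{\rm 2F}$, gives an asymptotically optimal $\hat k$. It also satisfies $\|\hat s_{\hat k}-s\|^2/\inf_k\mathcal R_k\to1$ in probability.*

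We add three comments.

- The rule (3) uses no information on the mixing rate. It has no block length and no gap to choose.
- The oracle ranges over the kernels in $\mathfrak K$ and over a continuum of bandwidths. Its estimators use the whole sample, and so does the selected one.
- Under (6), each scale of bandwidths produces a negligible error, but with no rate. A union bound over the $\log n$ scales therefore fails. We show instead that these scales share a single variance budget, which permits chaining (Appendix B).

### 3.3. Main examples

**Example 1 (continued).** For a Markov chain, $\beta_\ell$ is the mean, under $P$, of the total variation distance between the $\ell$-step transition and $P$. Theorem 3.1 applies if the chain is geometrically ergodic, or if this mean decreases like $\ell^{-1-\epsilon}$. Asymptotic optimality is a statement in probability. It therefore persists for every initial law that is absolutely continuous with respect to $P$.

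**Example 3 (continued).** By (1), the theorem applies when $p_L=o(1/(L^2\log L))$ and the marginal has a density in $L^2$. For instance, take $p_L\asymp1/(L^2\log L\log\log L)$, with regimes that carry point masses at random locations. Then $\sum_\ell\mathbb P(X_0=X_\ell)=\infty$, so the $\beta_\ell$ are not summable.

## 4. Minimal penalties under dependence

### 4.1. Bias–variance decomposition in probability

**Proposition 4.1.** *Under (6), $\|\hat s_k-s\|^2=\|b_k\|^2+V_k+o_P(\mathcal R_k)$.*

### 4.2. The phase transition

Together with (7), this shows that the minimal penalty is $2W_k-V_k$.

**Theorem 4.2.** *Assume (6), and suppose that, for some fixed $\kappa\in\mathbb R$,*
$$\operatorname{pen}(k)=2W_k-V_k+\kappa V_k+o_P(\mathcal R_k).$$

1. *If $\kappa>0$, then $\|\hat s_{\hat k}-s\|^2\le\big(\kappa\vee\kappa^{-1}+o_P(1)\big)\inf_k\|\hat s_k-s\|^2$.*
2. *If $\kappa<0$, then $V_{\hat k}/\max_kV_k\to1$ in probability, and $\|\hat s_{\hat k}-s\|$ stays bounded away from $0$ with probability tending to $1$.*

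For summable coefficients, the penalties depend on the process through a single number,
$$\tau=\sum_{\ell\in\mathbb Z}\mathbb P(X_0=X_\ell).$$

**Corollary 4.3.** *Assume (6) and $\sum_\ell\beta_\ell<\infty$. Then $1\le\tau<\infty$ and*
$$W_k=\frac{\tau K(0)}{nh^d}+o(\mathcal R_k),\qquad V_k=\frac{\tau\|K\|^2}{nh^d}+o(\mathcal R_k). \tag{9}$$
*Suppose also that $\mathfrak K=\{K\}$. Let $\hat h(C)$ be selected with the penalty $C/(nh^d)$, and let $\hat C=\inf\{C\in\mathbb R:\hat h(C)>2/n\}$. Then $\hat C\to\tau(2K(0)-\|K\|^2)$ in probability. If $2K(0)\ne\|K\|^2$, the penalty*
$$\frac{2K(0)}{2K(0)-\|K\|^2}\,\frac{\hat C}{nh^d}$$
*is asymptotically optimal.*

### 4.3. Examples

In both examples we work under the assumptions of Corollary 4.3.

**Example 1 (continued).** Here $\tau=\mathbb E[2/a(X_0)-1]$. The corresponding inflation of the variance was found by Sköld and Roberts [SR03].

Consider the penalty $2K(0)/(nh^d)$, which is optimal for independent data. It falls below the minimal penalty when $\tau(2K(0)-\|K\|^2)>2K(0)$. For the Gaussian kernel on $\mathbb R$, this reads $\tau>(1-2^{-3/2})^{-1}\approx1.55$. By Jensen's inequality, it happens as soon as the mean acceptance rate is below $0.78$. The selected estimator is then inconsistent, as with rounded data [Chi91], while (3) remains optimal.

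**Example 2 (continued).** Here $\tau=1$. The optimal and minimal penalties of [LMR16] remain valid without any correction.

## 5. Sharpness of the mixing condition

The next theorem applies to all estimators, whether or not they are kernel estimators. Let
$$O_n=\inf_{k\in\mathcal K_n}\mathcal R_k\ \vee\ \inf_{k\in\mathcal K_n}\|\hat s_k-s\|^2$$
be the larger of the two oracle benchmarks.

**Theorem 5.1.** *Assume that $\mathfrak K$ contains a kernel of order $r>d/2$. Let $c_0>0$ and $C_*\ge1$, and let $(\tilde s_n)$ be any sequence of estimators. There is a stationary process, with a continuous compactly supported density $s$, such that*
$$\beta_\ell\le\frac{c_0}{\ell\log\ell}\quad(\ell\ge2)\qquad\text{and}\qquad\limsup_{n\to\infty}\mathbb P\big(\|\tilde s_n-s\|^2>C_*O_n\big)>0 .$$

Thus the best attainable constant jumps from $1$ to $\infty$ when the $o$ in (6) is replaced by $O$.

The mechanism is the following. At bandwidth $h$, the lags between $h^{-d}$ and $\sqrt n$ can put noise on a single cell of side $h$. Relative to $1/(nh^d)$, the variance of this noise is the sum of the $\beta_\ell$ over these lags. For $\beta_\ell=c_0/(\ell\log\ell)$ and $h$ a power of $n$, this sum does not tend to $0$. A fixed fraction of the variance then lies in one direction, where it cannot be told from bias. This is the obstruction known in pointwise adaptation [Lep90, BL96].

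The theorem does not cover families whose kernels all have order $r\le d/2$. For such families, Theorem 3.1 holds, but we do not know whether (6) can be weakened.

## 6. Proofs

Except in Section 6.4, $\square$ denotes a positive constant that may depend on $\mathfrak K$ and on the law of the process, but not on $n$ or $k$. Under (6), $A_n=O(\log\log n)$.

For $k=(K,h)$, with $K$ of order $r$, put
$$B_K(h)=\int(|h\omega|\wedge1)^{2r}|\mathcal Fs(\omega)|^2d\omega,\qquad \rho_k=B_K(h)+\frac1{nh^d}.$$
By (5), $|1-\mathcal FK(\omega)|\asymp(|\omega|\wedge1)^r$, so $\|b_k\|^2\asymp B_K(h)$. The function $B_K$ is continuous, nondecreasing, and tends to $0$ at $0$. For $h\le1$, it satisfies $B_K(h)\ge B_K(1)h^{2r}$.

Let $\bar r$ be the largest order in $\mathfrak K$, and set $\eta=1/(2\bar r+d+1)$ and $H=n^{-\eta}$. Then
$$nh^d\rho_k\ge1\quad\text{for all }h,\qquad nh^d\rho_k\ge n^\eta/\square\quad\text{for }h\ge H. \tag{10}$$

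Next, let $F$ be bounded and put $F_h(x,y)=h^{-d}F((x-y)/h)$. The function $(\delta_x-P)\otimes(\delta_y-P)(F_h)$ has mean zero under $P\otimes P$. Hence
$$\big|\mathbb E\,\xi_A\otimes\xi_{A'}(F_h)\big|\le\frac{8\|F\|_\infty}{n^2h^d}\sum_{i\in A,\,j\in A'}\beta_{|i-j|}. \tag{11}$$
In particular, $V_k+|W_k|\le\square A_n/(nh^d)$.

By Proposition B.1(a), any term that is $o_P(\rho_k)$ is also $o_P(\mathcal R_k)$.

### 6.1. Proof of Theorem 3.1

By Proposition B.1(b) and (c),
$$\xi\otimes\xi(k)=W_k+o_P(\rho_k),\qquad \xi(s_k)=\xi(s_{k_0})+o_P(\rho_k).$$
Substituting in (2) gives (7), with $Z_n=-\|s\|^2-2\xi(s_{k_0})$.

For (8), we use the identity $P_I+P_J-2P_n=(1-2|I|/n)(P_I-P_J)$. It gives
$$\tfrac12\operatorname{pen}_{\rm 2F}(k)=\xi\otimes\xi(k)-\frac{n^2}{|I||J|}\,\xi_I\otimes\xi_J(k)-\Big(1-\frac{2|I|}n\Big)(P_I-P_J)(s_k).$$
The last term is at most $2\|s_k\|_\infty/n\le\square h^{-d/2}/n$ in absolute value. By (10), this is $o(\rho_k)$.

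At most $\ell$ pairs in $I\times J$ have lag $\ell$. Therefore (11) gives
$$|\mathbb E\,\xi_I\otimes\xi_J(k)|\le\frac{\square}{nh^d}\cdot\frac1n\sum_{\ell\le n}\ell\beta_\ell=o(\rho_k).$$
By Proposition B.1(b), $\xi_I\otimes\xi_J(k)=o_P(\rho_k)$. This proves (8).

Finally, suppose that $\operatorname{pen}(k)=2W_k+o_P(\mathcal R_k)$. By (7) and Proposition 4.1, both $\mathcal C_{\rm pen}(k)-Z_n$ and $\|\hat s_k-s\|^2$ equal $(1+o_P(1))\mathcal R_k$, uniformly in $k$. The last assertions follow. ∎

### 6.2. Proof of Proposition 4.1

Put $G=K*K$. Since $K$ is even,
$$\|\hat s_k-s\|^2=\|b_k\|^2+2\xi(k*b_k)+\xi\otimes\xi(G_h).$$
The last term has mean $V_k$. We conclude by Proposition B.1(b) and (c). ∎

### 6.3. Proof of Theorem 4.2

By (7) and Proposition 4.1,
$$\mathcal C_{\rm pen}(k)-Z_n=\|b_k\|^2+\kappa V_k+o_P(\mathcal R_k). \tag{12}$$
If $\kappa>0$, then $\|b_k\|^2+\kappa V_k$ lies between $(\kappa\wedge1)\mathcal R_k$ and $(\kappa\vee1)\mathcal R_k$. The first assertion follows from Proposition 4.1.

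Now let $\kappa<0$, and let $k_1$ maximize $V_k$. Proposition B.1(a), used at $h=1/n$, gives $V_{k_1}\ge n^{d-1}/\square$. Since $V_k\le\square A_n/(nh^d)$, the bandwidth of $k_1$ tends to $0$. Thus $\|b_{k_1}\|^2=o(V_{k_1})$.

Comparing (12) at $\hat k$ and at $k_1$ gives
$$(1-o_P(1))\|b_{\hat k}\|^2-(|\kappa|+o_P(1))V_{\hat k}\le-(|\kappa|-o_P(1))V_{k_1}.$$
Hence $V_{\hat k}\ge(1-o_P(1))V_{k_1}$, and Proposition 4.1 completes the proof. ∎

### 6.4. Proof of Theorem 5.1

We may assume $c_0\le1$. Let $K\in\mathfrak K$ have order $r>d/2$, and fix
$$\frac d{2r+d}<\alpha<\alpha'<\frac12 .$$
Let $s_0$ be a smooth compactly supported density with $s_0\ge1/2$ on $[0,1]^d$. Let $\psi\ne0$ be smooth and supported in $[0,1]^d$, with $\int\psi=0$ and $|\psi|\le1$.

In this proof, $\square$ and $\asymp$ depend only on these objects and on $c_0$. They do not depend on the large constant $\Lambda$, which is chosen below.

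**The processes.** We use Example 3. For a rapidly increasing sequence $(n_j)$, put
$$m_j=\lceil n_j^\alpha\rceil,\qquad M_j=\lfloor n_j^{\alpha'}\rfloor,\qquad h_j=m_j^{-1/d},\qquad\lambda_j=\sqrt{\Lambda/n_j}.$$
The lengths $L\in(m_j,M_j]$ form *stage $j$*. Set $p_L=c_0/(2L^2\log L)$ if $L$ belongs to a stage, and $p_L=0$ otherwise. By (1), the required bound on $\beta_\ell$ holds.

The sums $S_j=\sum_{\text{stage }j}Lp_L$ tend to $\frac{c_0}2\log(\alpha'/\alpha)$. Taking $n_1$ large, we have $S_j\asymp1$, $\sum_Lp_L\le1/2$ and $\lambda_jM_j\le1$.

Choose disjoint cubes of sides $h_j$ in $[0,1]^d$. Let $g_j$ be the uniform density on the $j$-th cube, and let $\psi_j$ be $\psi$ rescaled to that cube.

Fix $e\in\{0,1\}^{\mathbb N}$. A regime of length $L$ in stage $j$ carries the density $g_j(1+\sigma\psi_j)$, where $\sigma$ is a random sign with mean $e_j\lambda_jL$.

Let $w_L$ be the probability that the active regime has length $L$. It does not depend on $e$, and
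$$w_L=(1-e^{-p_L})\exp\Big(-\sum_{L'>L}p_{L'}\Big)\in[p_L/2,\,p_L].$$
Put $\bar w_j=\sum_{\text{stage }j}w_L$, so that $\bar w_j\le1/(2m_j)$. Then
$$g_0=\Big(s_0-\sum_j\bar w_jg_j\Big)\Big/\Big(1-\sum_j\bar w_j\Big)$$
is a bounded density, which does not depend on $e$. With this choice, the marginal density is
$$s^e=s_0+\sum_je_j\varphi_j,\qquad\varphi_j=\Big(\lambda_j\sum_{\text{stage }j}Lw_L\Big)m_j\psi_j .$$
The $\varphi_j$ have disjoint supports and $\|\varphi_j\|_\infty\to0$, so $s^e$ is continuous. Moreover,
$$\Delta_j^2:=\|\varphi_j\|^2\asymp\Lambda m_j/n_j .$$

Once $\Lambda$ is fixed, we choose the $n_j$ recursively so that the following hold for $j\ge2$:
$$m_j\ge n_{j-1},\qquad j\,m_{j-1}\le\log n_j,\qquad\sum_{i\ge j}\Delta_i\le\frac1{n_{j-1}},\qquad\|s_0\|_{H^r}+\sum_{i<j}\|\varphi_i\|_{H^r}\le\log n_j .$$
Here $\|\cdot\|_{H^r}$ is the Sobolev norm. This is possible because the norms of $\varphi_i$ are determined by $n_i$ and $\Lambda$, up to constant factors. From now on, $n=n_j$.

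**The variance.** Let $f_t$ be the conditional density of $X_t$ given the regimes. By conditional independence,
$$V_{(K,h)}\le\frac{\|K\|^2}{nh^d}+\mathbb E\|Y-\mathbb EY\|^2,\qquad Y=\frac1n\sum_{t=1}^nK_h*f_t .$$
We apply the Poincaré inequality for Poisson processes [LP18, Theorem 18.7] to each coordinate of $Y$. It bounds the last term by the integral, against the intensity of the regimes, of the expected squared change in $Y$ caused by adding one regime.

Adding a regime of length $L$ in stage $i$ changes at most $L\wedge n$ of the $f_t$. The old and new densities are bounded by $\square m_i$, because only regimes that are not longer can be replaced. So each change of $K_h*f_t$ has squared norm at most $\square(m_i\wedge h^{-d})$. At most $n+L$ starting points are relevant. Therefore
$$\mathbb E\|Y-\mathbb EY\|^2\le\square\sum_i\sum_{L\in\text{stage }i}p_L\,\frac{L\wedge n}{n}\,(m_i\wedge h^{-d}).$$
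The stages $i<j$ contribute at most $\square jm_{j-1}/n$. Stage $j$ contributes at most $\square/(nh^d)$. The later stages contribute at most $\square h^{-d}/m_{j+1}\le\square/(nh^d)$.

**The oracle risk.** By (5), $\|K_h*\varphi-\varphi\|\le\square h^r\big\||\omega|^r\mathcal F\varphi\big\|$. We use this for $s_0+\sum_{i<j}e_i\varphi_i$ and for $\varphi_j$. The later terms are bounded through their $L^2$-norms. Uniformly in $e$, we obtain
$$\mathcal R_{(K,h)}\le\square\Big[h^{2r}\log^2n+e_j(h/h_j)^{2r}\Delta_j^2+\frac{h^{-d}+\log n}n\Big].$$
Note that $\mathbb E\,O_n\le2\mathcal R_{(K,h)}$ for every $h\in[1/n,1]$.

If $e_j=0$, take $h=n^{-1/(2r+d)}$. Since $\alpha>d/(2r+d)$, we get $\mathbb E\,O_n=o(\Delta_j^2)$.

If $e_j=1$, take $h=\theta h_j$ with $\theta\in(0,1)$. We get
$$\mathbb E\,O_n\le\big[\square(\theta^{2r}+\theta^{-d}/\Lambda)+o(1)\big]\Delta_j^2 .$$
Choose $\theta$ small and then $\Lambda$ large, so that this is at most $\Delta_j^2/(16C_*)$ for large $j$. By Markov's inequality, uniformly in $e$,
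$$\mathbb P_e\big(C_*O_n\ge\Delta_j^2/4\big)\le\begin{cases}o(1)&\text{if }e_j=0,\\ 1/4&\text{if }e_j=1.\end{cases} \tag{13}$$

**Two hypotheses.** Fix all coordinates of $e$ except $e_j$. Denote the two laws by $\mathbb P_0,\mathbb P_1$ and the two densities by $s^{(0)},s^{(1)}$.

Given the signed regimes that meet $[1,n]$, the sample has the same law in both cases. Only the signs in stage $j$ have different laws. The number of relevant regimes of length $L$ in that stage is Poisson, with mean at most $2np_L/L$.

Each such regime multiplies the likelihood ratio by $1+\sigma\lambda_jL$. This factor has second moment $1+\lambda_j^2L^2$ under $\mathbb P_0$. The second moment of the likelihood ratio is thus at most
$$\exp\Big(\sum_{\text{stage }j}\frac{2np_L}L\,\lambda_j^2L^2\Big)=e^{2\Lambda S_j}\le e^{\square\Lambda}.$$
By the Cauchy–Schwarz inequality, $\mathbb P_1(E)^2\le e^{\square\Lambda}\mathbb P_0(E)$ for every event $E$ determined by the sample.

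Take $E=\{\|\tilde s_n-s^{(1)}\|<\Delta_j/2\}$. Let $\Omega_j$ be the event $\|\tilde s_n-s\|^2>C_*O_n$, where $s$ is the true density. There are two cases.

- If $\mathbb P_1(E)\le1/2$, then $\mathbb P_1(\Omega_j)\ge1/4$ by (13).
- Otherwise $\mathbb P_0(E)\ge e^{-\square\Lambda}/4$. On $E$ we have $\|\tilde s_n-s^{(0)}\|>\Delta_j/2$, so (13) gives $\mathbb P_0(\Omega_j)\ge e^{-\square\Lambda}/4-o(1)$.

Hence there is $c>0$ such that $\mathbb P_0(\Omega_j)+\mathbb P_1(\Omega_j)\ge2c$ for all large $j$, whatever the other coordinates of $e$.

Now draw $e$ uniformly in $\{0,1\}^{\mathbb N}$. The average of $\mathbb P_e(\Omega_j)$ is at least $c$ for all large $j$. By the reverse Fatou lemma, some $e$ satisfies $\limsup_j\mathbb P_e(\Omega_j)\ge c$. ∎

## Appendix A. Proofs for the examples

### A.1. Examples 1 and 3

In Example 1, the chain almost surely never returns to a point it has left. So $\mathbb P(X_0=X_\ell)=\mathbb E(1-a(X_0))^{|\ell|}$, and summing over $\ell$ gives $\tau$.

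In Example 3, the expected number of regimes covering both $0$ and $\ell$ is
$$\mu_\ell=\sum_L(L-\ell)_+\,p_L/L\le\sum_{L>\ell}p_L .$$
Rebuild $(X_t)_{t\ge\ell}$ after deleting these regimes. The new future is independent of the past. It coincides with the true future with probability at least $1-\mu_\ell$. By the triangle inequality, $\beta_\ell\le2\mu_\ell$, which gives (1).

With probability at least $\mu_\ell\exp(-2\sum_Lp_L)$, exactly one regime meets $\{0,\ell\}$ and it covers both times. When regimes carry point masses, this forces $X_0=X_\ell$. Finally, $\sum_\ell\mu_\ell=\infty$ whenever $\sum_LLp_L=\infty$, which proves the claim of Section 3.3.

### A.2. Proof of Corollary 4.3

We have $\mathbb P(X_0=X_\ell)\le\beta_{|\ell|}$, so $\tau<\infty$. Let $X,X'$ be independent with law $P$. For a bounded even function $F$,
$$nh^d\,\mathbb E\,\xi\otimes\xi(F_h)=\sum_{|\ell|<n}\Big(1-\frac{|\ell|}n\Big)\Big[\mathbb EF\Big(\frac{X_0-X_\ell}h\Big)-\mathbb EF\Big(\frac{X-X'}h\Big)\Big]. \tag{14}$$
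Take $F=K$ or $F=K*K$. The bracket is bounded by $2\|F\|_\infty\beta_{|\ell|}$, and it tends to $F(0)\mathbb P(X_0=X_\ell)$ as $h\to0$. By dominated convergence, (14) tends to $\tau F(0)$ uniformly over $h\le H$. For $h\ge H$, we use (10) and (11). This proves (9).

Put $C_0=\tau(2K(0)-\|K\|^2)$. By (9), the penalty $C/(nh^d)$ satisfies the assumption of Theorem 4.2, with $\kappa=(C-C_0)/(\tau\|K\|^2)$.

If $C<C_0$, that theorem and the limit just obtained give $n\hat h(C)\to1$ in probability. If $C>C_0$, then $\rho_{\hat k}\to0$ in probability, because $\inf_k\mathcal R_k\to0$. Hence $n\hat h(C)\to\infty$ in probability.

Since $\hat h(C)$ is nondecreasing in $C$, we get $\hat C\to C_0$. The last assertion follows from (9) and Theorem 3.1. ∎

## Appendix B. Uniform control of the residual terms

**Proposition B.1.** *Assume (6).*

**(a)** *For large $n$, $V_k\ge1/(\square nh^d)$ when $h\le H$, and $\mathcal R_k\ge\rho_k/\square$ for all $k\in\mathcal K_n$.*

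**(b)** *Let $F=K$ or $F=K*K$, and let $A,A'\subset\{1,\dots,n\}$ be deterministic. Then*
$$\xi_A\otimes\xi_{A'}(F_h)=\mathbb E\,\xi_A\otimes\xi_{A'}(F_h)+o_P(\rho_k).$$

**(c)** *There is a deterministic $k_0\in\mathcal K_n$ such that $\xi(s_k-s_{k_0})=o_P(\rho_k)$. Moreover, $\xi(k*b_k)=o_P(\rho_k)$.*

*Proof.* Since $\mathfrak K$ is finite, we can treat each $K$ separately. Note that $K*K$ also satisfies (4).

Let $m=\lceil H^{-d/4}\rceil$. Split the measure of Proposition 2.1 as $Q=Q'+Q''$, where $Q''$ collects the lags $\ell>m$. Then
$$Q'\le5mP,\qquad Q(\mathbb R^d)\le4A_n,\qquad Q''(\mathbb R^d)\le\delta_n:=4\sum_{m<\ell\le n}\beta_\ell .$$
Since $m$ is a power of $n$, the sum $\sum_{m<\ell\le n}1/(\ell\log\ell)$ is bounded. Hence (6) gives
$$\delta_n\to0,\qquad mA_nH^{d/2}\to0. \tag{15}$$

**Proof of (a).** Choose a bounded even probability density $M$ whose Fourier transform is supported in a ball where $|\mathcal FK|\ge1/2$. A rescaled product of Fejér kernels will do. By Plancherel's identity, $V_k\ge\frac14\mathbb E\,\xi\otimes\xi(F_h)$, where $F=M*M$.

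We use (14). Here $0\le F\le F(0)$ and $\mathbb EF((X-X')/h)\le h^d\|s\|^2$. The bracket in (14) is therefore at least

- $F(0)-h^d\|s\|^2$ for $\ell=0$,
- $-h^d\|s\|^2$ for $0<|\ell|\le m$,
- $-F(0)\beta_{|\ell|}$ for $|\ell|>m$.

Thus $4nh^dV_k\ge F(0)(1-\delta_n)-(2m+1)h^d\|s\|^2$. By (15), this exceeds $F(0)/2$ for $h\le H$ and $n$ large. For $h\ge H$, (10) shows that $\rho_k\le\square\|b_k\|^2$. This proves (a).

**Proof of (b).** Let $\phi_h(x,y)=F((x-y)/h)$ and $T(h)=n\,\xi_A\otimes\xi_{A'}(\phi_h)$. By (10), it suffices to show that
$$\sup_{1/n\le h\le H}|T(h)-\mathbb ET(h)|=o_P(1),\qquad\sup_{1/n\le h\le1}|T(h)-\mathbb ET(h)|=O_P(A_n). \tag{16}$$

*Step 1: independent blocks.* Put $q=\lceil\sqrt{n/\log n}\,\rceil$ and $\varepsilon=q/\sqrt n\asymp(\log n)^{-1/2}$. Cut $\{1,\dots,n\}$ into consecutive intervals of length $q$, the last one possibly shorter. Colour them cyclically with three colours.

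By bilinearity, we may assume that $A$ has one colour and $A'$ has one colour. Then $A\cup A'$ is covered by $N\le\square n/q$ intervals $B_b$. They have length at most $2q$ and are at mutual distance at least $q$.

By (6), $N\beta_q\to0$. Proposition 2.2 therefore allows us to replace the blocks by independent ones with the same laws. As in (11), this changes $\mathbb ET(h)$ by at most $\square\sum_{q\le\ell\le n}\beta_\ell$, which tends to $0$. From now on the blocks are independent.

*Step 2: a deviation inequality.* For a bounded function $\phi(x,y)$, put
$$Z(\phi)=n\,\xi_A\otimes\xi_{A'}(\phi)-n\,\mathbb E\,\xi_A\otimes\xi_{A'}(\phi),\qquad\sigma(\phi)^2=Q\otimes Q(\phi^2).$$
We claim that, for all $u\ge1$,
$$\mathbb P\Big(|Z(\phi)|>\square\big[\sigma(\phi)u+\varepsilon A_n^{1/2}\|\phi\|_\infty u^2\big]\Big)\le8e^{-u}. \tag{17}$$
Let $\mu_b=\xi_{A\cap B_b}$ and $\mu'_b=\xi_{A'\cap B_b}$. These measures have total variation at most $4q/n$.

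The off-diagonal part $n\sum_{b\ne b'}\mu_b\otimes\mu'_{b'}(\phi)$ is a degenerate U-statistic. In Proposition 2.3, we may take $\mathsf A=\square\varepsilon^2\|\phi\|_\infty$. Applying Proposition 2.1 to each of two independent blocks gives
$$\mathbb E\big[\mu_b\otimes\mu'_{b'}(\phi)\big]^2\le|B_b||B_{b'}|\,n^{-4}\sigma(\phi)^2,$$
so we may take $\mathsf C=\square\sigma(\phi)$. If one block is frozen, integrating $\phi$ against it leaves a function bounded by $4q\|\phi\|_\infty/n$. Proposition 2.1 then allows $\mathsf B^2=\square\varepsilon^2A_n\|\phi\|_\infty^2$.

The diagonal terms $D_b=n\,\mu_b\otimes\mu'_b(\phi)$ are independent and bounded by $\square\varepsilon^2\|\phi\|_\infty$. We bound their second moments by an argument of Yoshihara [Yos76].

Put $\bar\phi(x,y)=(\delta_x-P)\otimes(\delta_y-P)(\phi)$. Then $n^2\mathbb ED_b^2$ is a sum of terms $\mathbb E[\bar\phi(X_i,X_j)\bar\phi(X_{i'},X_{j'})]$. Order the four indices as $t_1\le t_2\le t_3\le t_4$, and let $g=(t_2-t_1)\vee(t_4-t_3)$. If $g\ge1$, replacing the corresponding extreme variable by an independent copy makes the expectation vanish. So each term is at most $\square\|\phi\|_\infty^2\beta_g$ in absolute value.

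At most $\square q^2(g+1)$ quadruples share a given value of $g$, and $(g+1)\beta_g$ is bounded. Therefore
$$\sum_b\mathbb ED_b^2\le\square Nq^3n^{-2}\|\phi\|_\infty^2\le\square\varepsilon^2\|\phi\|_\infty^2 .$$
Bernstein's inequality for the diagonal part and Proposition 2.3 for the off-diagonal part give (17).

*Step 3: a common variance budget.* Let $\Gamma(z)=|z|(1+|z|)^{-d-3}$. Define a measure on $(0,1]$ by
$$\nu(dt)=\iint\Gamma\Big(\frac{x-y}t\Big)Q(dx)Q(dy)\ \frac{dt}t .$$
By (4), for $h<h'$,
$$|F(z/h)-F(z/h')|\le\square\int_h^{h'}\Gamma(z/t)\,\frac{dt}t . \tag{18}$$
The function $F$ is bounded and tends to $0$ at infinity, and $Q$ has no atom. Hence
$$\sigma(\phi_h-\phi_{h'})^2\le\square\,\nu((h,h']),\qquad\sigma(\phi_h)^2\le\square\,\nu((0,h]). \tag{19}$$

Put $\Psi(z)=(1+|z|)^{-d-2}$. Integration in $t$ gives
$$\nu((0,h])\le\iint\Psi\Big(\frac{x-y}h\Big)Q(dx)Q(dy).$$
By the Cauchy–Schwarz inequality, $\int\Psi((x-y)/h)P(dy)\le\square h^{d/2}$ for all $x$. Using $Q=Q'+Q''$ and (15), we obtain
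$$\nu((0,1])\le\square A_n^2,\qquad\nu((0,H])\le\delta_n^2+\square mA_nH^{d/2}\longrightarrow0. \tag{20}$$

*Step 4: chaining.* Let $H'$ be $H$ or $1$, and put $\nu_*=\nu((0,H'])$. Take a grid $\mathcal G$ of $[1/n,H']$ with step $(\log n)^{-2}$ in the variable $\log h$. It has at most $\square\log^3n$ points.

By (17) and (18), $Z(\phi_h)-Z(\phi_{h'})$ has $L^2(\mathbb P)$-norm at most $\square A_n|\log(h/h')|$. Dyadic chaining of this continuous process bounds the $L^2(\mathbb P)$-norm of its oscillation on one cell by $\square A_n(\log n)^{-2}$. The largest oscillation over all cells then has norm at most $\square A_n(\log n)^{-1/2}$, which tends to $0$. It remains to bound $Z(\phi_h)$ on $\mathcal G$.

Let $l_n=\lceil\log_2\log n\rceil$. For $0\le l\le l_n$, partition $\mathcal G$ according to the value of $\lfloor2^l\nu((0,h])/\nu_*\rfloor$. These partitions are nested, and the $l$-th one has at most $2^l+1$ classes. Let $\pi_lh$ be the smallest element of the class of $h$. Write
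$$\phi_h=\phi_{\pi_0h}+\sum_{l=1}^{l_n}(\phi_{\pi_lh}-\phi_{\pi_{l-1}h})+(\phi_h-\phi_{\pi_{l_n}h}).$$
All terms are bounded by $2\|F\|_\infty$.

At level $l$ there are at most $2^l+1$ distinct terms, and they have $\sigma^2\le\square2^{-l}\nu_*$ by (19). We apply (17) to them with $u=u_0+l$, where $u_0\ge1$. There are at most $|\mathcal G|$ distinct final terms, and they have $\sigma^2\le\square\nu_*/\log n$. For these we take $u=u_0+\log|\mathcal G|$.

Outside an event of probability $\square e^{-u_0}$, we obtain
$$\max_{h\in\mathcal G}|Z(\phi_h)|\le\square\,u_0\sqrt{\nu_*}+\square\,\varepsilon A_n^{1/2}(u_0+\log\log n)^3 .$$
For fixed $u_0$, the second term tends to $0$. Together with (20), this proves (16).

**Proof of (c).** Let $v$ satisfy $\|v\|\le y$ and $\|v\|_\infty\le yh^{-d/2}$. We have $P(v^2)\le\|s\|\,\|v\|\,\|v\|_\infty$. Proposition 2.1 and (15) therefore give
$$\mathbb E\,\xi(v)^2\le\zeta_n(h)\,\frac{y^2}{nh^d},\qquad\text{where }\zeta_n(h)=\min\big(4A_n,\ \delta_n+\square mh^{d/2}\big). \tag{21}$$
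In particular, $\sup_{h\le H}\zeta_n(h)\to0$.

Let $h_K$ solve $B_K(h)=1/(nh^d)$. For large $n$, we have $1/n\le h_K\le\square n^{-1/(2r+d)}$. Thus $h_K/H$ is bounded by a negative power of $n$. Write $\rho(t)=\rho_{(K,t)}$. The monotonicity of $B_K$ gives
$$\rho(t)\le2\rho(h)\quad\text{for }t\text{ between }h_K\text{ and }h, \tag{22}$$
$$\frac1{\rho(t)}\Big(\frac{B_K(t)}{nt^d}\Big)^{1/2}\le\Big(\frac t{h_K}\wedge\frac{h_K}t\Big)^{d/2}\quad\text{for all }t. \tag{23}$$

Let $F=K$ or $F=K*K$, and put $v_t=t\,\partial_t(F_t*s)$. The function $\omega\cdot\nabla\mathcal FF$ is the Fourier transform of $-\operatorname{div}(zF)$, which belongs to $L^1\cap L^2$. With (5), this gives
$$|\omega\cdot\nabla\mathcal FF(\omega)|\le(|\omega|\wedge1)^rg(\omega)\quad\text{for some }g\in L^2\cap L^\infty .$$
By Plancherel's identity and the Cauchy–Schwarz inequality,
$$\|v_t\|\le\square B_K(t)^{1/2},\qquad\|v_t\|_\infty\le\square t^{-d/2}B_K(t)^{1/2}.$$
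Now (22), followed by (21) and (23), gives
$$\mathbb E\sup_{1/n\le h\le1}\frac{|\xi(F_h*s-F_{h_K}*s)|}{\rho(h)}\le2\int_{1/n}^1\frac{\mathbb E|\xi(v_t)|}{\rho(t)}\,\frac{dt}t\le\square\int_0^1\zeta_n(t)^{1/2}\Big(\frac t{h_K}\wedge\frac{h_K}t\Big)^{d/2}\frac{dt}t .$$
The part $t\le H$ of the last integral tends to $0$. So does the part $t>H$, which is at most $\square A_n^{1/2}(h_K/H)^{d/2}$.

We have $s_k=K_h*s$ and $k*b_k=(K*K)_h*s-K_h*s$. By the last bound and (22), it suffices to prove (c) at the points $k=(K,h_K)$.

Among these points, let $k_0$ be one with the largest bandwidth. Since $\rho_k=2/(nh_K^d)$, we have $\rho_{k_0}\le\rho_k$. As in [GL11], commutativity of convolution gives
$$s_k-s_{k_0}=k_0*b_k-k*b_{k_0}.$$
Both this function and $k*b_k$ satisfy the assumptions of (21), with $h=h_K$ and $y^2=\square\rho_k$. Their images under $\xi$ therefore have second moment $o(\rho_k^2)$. This completes the proof. ∎
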